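# Forcing Isomorphism with a Dominating Real

Claude

*Autonomous unpublished manuscript*

Two uncountable models that are not isomorphic may become so in a generic extension, even one with the same cardinals. The ease with which this happens measures how far a theory is from having a structure theorem. Throughout, $T$ is a complete first order theory in a countable language $L$. It is *classifiable* if it is superstable, NDOP and NOTOP.

**0.1 Definition.** Two non-isomorphic structures are *$\mathcal P$-twins* if forcing with $\mathcal P$ makes them isomorphic. They are *ccc-twins* if they are $\mathcal P$-twins for some ccc forcing $\mathcal P$.

Baldwin, Laskowski and Shelah [1] proved that every non-classifiable $T$ has ccc-twins of power $2^{\aleph_0}$. Their forcing is built from the index sets of the two models, and the continuum enters through a diagonalization. Laskowski and Shelah [4] showed that a small superstable theory that is not $\omega$-stable acquires ccc-twins after a preliminary ccc forcing, and they asked whether it already has them in the ground model. Shelah [8], whose terminology we use, asks for twins for a forcing prescribed in advance. He obtains them when $T$ has the independence property and the forcing is nontrivial but adds no $\omega$-sequences. He also records Farah's conjecture that every unstable theory has twins for random forcing.

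We strengthen the theorem of [1] in three ways. Let $\mathfrak b$ and $\mathfrak d$ be the bounding and dominating numbers. For every non-classifiable $T$ we construct twins such that:

- they have power $\mathfrak b$, or any prescribed larger power;
- the same pair becomes isomorphic in **every** extension containing a dominating real, for instance under Hechler, Laver or Mathias forcing;
- among cofinality preserving extensions, those in which the pair is isomorphic are **exactly** those that bound one fixed chain in $\omega^\omega$.

This is Theorem 1.7. As in [1], for unsuperstable $T$ it holds in pseudo-elementary classes. The second section shows that in this generality the cardinal $\mathfrak b$ is optimal, and that neither a Cohen real nor a random real can replace the dominating real. The third section shows that the theorem does not extend to the theories considered in [4]. We construct such a theory that has no ccc-twins under $\mathrm{MA}_{\aleph_1}$, so a positive answer to the question of Laskowski and Shelah is not provable in ZFC.

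## 1. Non-classifiable theories

We first attach two index structures to an unbounded chain of functions. A bound for the chain yields an isomorphism between them. In the absence of a bound, the second has a compactness property that the first lacks. We then transfer both facts to models of $T$.

The sets of reals involved go back to Rothberger [5]. The convergence argument in Lemma 1.4 is the one behind the covering properties of finite powers of such sets [2]. The use of an unbounded family to distinguish real order types is familiar from Todorčević's result that Baumgartner's axiom implies $\mathfrak b>\aleph_1$ (see [9]).

**1.1 Notation.**

1. Fix a regular uncountable $\kappa$ and a sequence $F=\langle f_\alpha:\alpha<\kappa\rangle$ of strictly increasing functions in $\omega^\omega$ that is increasing and unbounded under eventual domination $\le^*$. Such a sequence exists for $\kappa=\mathfrak b$. Fix a cardinal $\lambda\ge\kappa$.
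2. Let $z_\alpha\in2^\omega$ be the characteristic function of the range of $f_\alpha$. Let $B_0$ be the set of $x\in\mathbb Q^\omega$ that eventually agree with some $z_\alpha$. Let $B_1$ be $B_0$ together with all eventually zero sequences.
3. Let $\Lambda$ be the linear order $\kappa^*+\lambda$, where $\kappa^*$ is $\kappa$ reversed. Let $K$ be the set of finitely supported functions from $\Lambda$ to $\mathbb Q$, and let $1_\xi\in K$ be the characteristic function of $\{\xi\}$.
4. For $\varepsilon<2$ let $I_\varepsilon=B_\varepsilon\times K$. We regard its elements as functions on $\omega+\Lambda$. Distinct $i,j$ differ at a first place, their *splitting level* $\Delta(i,j)$, and we order $I_\varepsilon$ lexicographically. We use $\Delta$ for elements of $\mathbb Q^\omega$ as well.

Each $I_\varepsilon$ is a dense order without endpoints, of power $\lambda$. Every interval $(i,j)$ contains a decreasing and an increasing $\kappa$-sequence: take $i+1_\xi$ and $j-1_\xi$ for large $\xi$ in the summand $\lambda$.

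**1.2 Definition.** Let $m<\omega$. Two finite sequences from $\omega+\Lambda$ have the same *$m$-pattern* if their entries are ordered alike and corresponding entries are equal whenever one of them is below $m$. Two tuples from $I_\varepsilon$ are *$m$-similar* if they have the same order type and their lists of pairwise splitting levels have the same $m$-pattern.

**1.3 Main Lemma.** *In any extension in which $F$ is bounded, there is a bijection from $I_0$ to $I_1$ preserving $<$ and $\Delta$.*

*Proof.* It suffices to find such a bijection from $B_0$ to $B_1$. Let $g$ bound $F$, with $g(n)\ge n$ for all $n$. Put $k_0=0$ and $k_{l+1}=g(k_l)+1$. For each $\alpha$ and all large $l$ we have $f_\alpha(k_l)\in[k_l,k_{l+1})$.

For $s\in\mathbb Q^{k_l}$ let $C_s$ consist of the $x\supset s$ that take values in $\{0,1\}$ from $k_l$ on and take the value $1$ in each $[k_{l'},k_{l'+1})$ with $l'\ge l$. These countably many sets cover $B_0$. Each is the set of branches of a finitely branching tree $U_s$, and none has an eventually zero member.

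An *approximation* is an isomorphism $h:S\to S'$ between nonempty finitely branching subtrees of $\mathbb Q^{<\omega}$, preserving the lexicographic order, such that every infinite branch $x$ of $S$ satisfies
$$x\in B_0\iff h(x)\in B_1 .$$
The identity on $\{\emptyset\}$ is one. An approximation can be extended in three ways.

First, we can add $U_s$ to its domain. Call $t\in U_s\setminus S$ an *exit* if its immediate predecessor is in $S$. Both trees branch finitely, so by the density of $\mathbb Q$ we can extend $h$ to the exits, preserving the order of siblings. For an exit $t$ and $t^\frown u\in U_s$, put $h(t^\frown u)=h(t)^\frown u$. A new branch $x$ passes through an exit. Hence $x\in C_s$, and $h(x)$ eventually agrees with $x$. Neither is eventually zero, so the displayed equivalence holds.

Second, the same argument adds $U_s$ to the range.

Third, we can add an eventually zero $y$ to the branches of the range. If $y$ is not yet a branch, let $t'$ be its first node outside $S'$. Choose a preimage $t$ for $t'$ as before, choose $x\in B_0$ extending $t$, and send $x|n$ to $y|n$ for every $n$. The only new branch of the domain is $x$.

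Perform all these countably many tasks in turn. Each member of $B_0$ is a branch of the domain at a finite stage, and each member of $B_1$ is a branch of the range at a finite stage. The union therefore induces the required bijection. ∎

**1.4 Lemma.** *Work in a universe in which $\kappa$ is regular and $F$ is unbounded. Let $Y\subseteq I_1$ be countable, let $S\subseteq\kappa$ have power $\kappa$, and let $\bar\imath_\alpha\in I_1^k$ for $\alpha\in S$. Then there are $\alpha_0,\alpha_1,\ldots\in S$, an eventually zero $q\in 2^\omega$, and $\bar\imath\in I_1^k$ such that:*

1. *$z_{\alpha_n}$ converges to $q$;*
2. *for every finite $\bar y$ from $Y$ and every $m$, the tuples $\bar\imath_{\alpha_n}\bar y$ and $\bar\imath\bar y$ are $m$-similar for all large $n$.*

*Proof.* Write the entries of $\bar\imath_\alpha$ as $(x_{\alpha,l},u_{\alpha,l})$ for $l<k$. We shrink $S$ three times, keeping its power.

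Classes of eventual equality are countable. So we may assume that each $l$ is of one of two kinds. Either $l$ is *fixed*, meaning that $x_{\alpha,l}$ has a constant value $x_l$, or $l$ is *moving*, meaning that $x_{\alpha,l}$ eventually agrees with $z_{\beta(\alpha,l)}$ for an injective function $\beta(\cdot,l)$. Let $w_\alpha$ consist of $\alpha$ and the $\beta(\alpha,l)$ for moving $l$, and put $\gamma(\alpha)=\min w_\alpha$.

Next we may assume that a single $N<\omega$ satisfies the following for all $\alpha\in S$.

- Each $x_{\alpha,l}|N$ is independent of $\alpha$.
- If $x_{\alpha,l}|N=x_{\alpha,l'}|N$, then $x_{\alpha,l}=x_{\alpha,l'}$.
- For moving $l$, the sequence $x_{\alpha,l}$ agrees with $z_{\beta(\alpha,l)}$ from $N$ on.
- $f_{\gamma(\alpha)}(n)\le f_\beta(n)$ for all $\beta\in w_\alpha$ and $n\ge N$.

Finally, let $\Lambda_Y$ be the union of the supports of the $K$-coordinates of members of $Y$, and let $\Lambda_\alpha$ be the union of the supports of the $u_{\alpha,l}$. A countable subset of $\kappa^*+\lambda$ has only countably many initial segments. So we may assume that for all $\alpha,\alpha'\in S$ there is an order isomorphism $\Lambda_Y\cup\Lambda_\alpha\to\Lambda_Y\cup\Lambda_{\alpha'}$ that fixes $\Lambda_Y$ pointwise and carries $\bar u_\alpha$ to $\bar u_{\alpha'}$. Replacing $\bar u_\alpha$ by $\bar u_{\alpha'}$ does not change the $m$-similarity class of any $\bar\imath_\alpha\bar y$. Thus we may suppose that $u_{\alpha,l}=u_l$ is constant. Let $\Lambda'$ be $\Lambda_Y$ together with the supports of the $u_l$.

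The function $\gamma$ is finite-to-one, so $\{f_{\gamma(\alpha)}:\alpha\in S\}$ is unbounded. Hence there are $r\ge N$ and $\alpha_n\in S$ with $f_{\gamma(\alpha_n)}(r)\to\infty$. Passing to a subsequence, assume that $z_{\alpha_n}$ and all the $z_{\beta(\alpha_n,l)}$ converge in $2^\omega$. Each limit takes the value $1$ at most $r$ times. This gives $q$. It also shows that for moving $l$, the sequence $x_{\alpha_n,l}$ converges to an eventually zero $x_l\in B_1$.

For moving $l$ put $d_{n,l}=\Delta(x_{\alpha_n,l},x_l)$. These natural numbers tend to infinity. For large $n$ we have $x_{\alpha_n,l}>x_l$, because the values at $d_{n,l}$ are $1$ and $0$. Pass to a subsequence on which the relative order of the $d_{n,l}$ is constant. Since $\Lambda$ has uncountable coinitiality, we can choose $\xi_l\in\Lambda$ in this same relative order, all below $\Lambda'$. Define
$$i_l=(x_l,u_l+1_{\xi_l})\ \text{ for moving } l,\qquad i_l=(x_l,u_l)\ \text{ for fixed } l .$$

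To check (2), regard the entries of $\bar y$ as fixed. Compare a pair of entries of $\bar\imath_{\alpha_n}\bar y$, for large $n$, with the corresponding pair in $\bar\imath\bar y$.

- *Case 1: the limits of the first coordinates differ.* The two pairs have the same order and the same splitting level, a natural number independent of $n$.
- *Case 2: the limits agree and exactly one entry, say the $l$-th, is moving.* That entry is the larger one in both pairs. The splitting levels are $d_{n,l}$ and $\xi_l$.
- *Case 3: the limits agree and the entries are both fixed or both moving.* The first coordinates within each pair are equal, by the choice of $N$ in the moving case, where also $\xi_l=\xi_{l'}$. So the pairs have the same order, and if their entries are distinct they have the same splitting level, which lies in $\Lambda'$.

On both sides, the levels from Case 2 lie above $m$ and above those from Case 1, and below those from Case 3. They are ordered alike by the choice of the $\xi_l$. ∎

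We turn to the models. For DOP we need a version of [1, Section 1] and [7, X §2] in which the large dimensions are arbitrarily large, since this lets us keep the Skolem language countable. The argument is Shelah's, and we include it to fix the exact statement. An *$a$-model* is an $\mathbf F^a_{\aleph_0}$-saturated model. We write $A\downarrow_C B$ for nonforking independence. A *Morley set* for a stationary $p\in S(d)$ is a set of realizations of $p$ that is independent over $d$.

**1.5 Lemma.** *Let $T$ be superstable with DOP. There are finite tuples $b,c,d$, where $d$ begins with $bc$, and a nonalgebraic stationary type $p(x,d)\in S(d)$ with the following property. For every infinite $\mu$ there are $M\models T$ and $b_\alpha,c_\alpha\in M$ $(\alpha<\mu)$ satisfying (1) and (2) below. Here $d'$ is called admissible for $(\alpha,\beta)$ if it realizes $\mathrm{tp}(d)$ and begins with $b_\alpha c_\beta$.*

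1. *If $\alpha<\beta$, then for some admissible $d'\in M$ the type $p(x,d')$ has a Morley set of power $\mu$ in $M$.*
2. *If $\alpha\ge\beta$, then for every admissible $d'\in M$ all Morley sets for $p(x,d')$ in $M$ are countable.*

*Proof.* By [7, X §2] there are $a$-models $N_0\subseteq N_1,N_2$ with $N_1\downarrow_{N_0}N_2$, a model $N_3$ that is $a$-prime over $N_1N_2$, and a nonalgebraic type over $N_3$ orthogonal to both $N_1$ and $N_2$. This type is the nonforking extension of a stationary type over some finite $d_0\subseteq N_3$.

Since $N_3$ is $a$-atomic over $N_1N_2$, there are finite $b\subseteq N_1$ and $c\subseteq N_2$ with $\mathrm{stp}(d_0/bc)\vdash\mathrm{tp}(d_0/N_1N_2)$. Choose a finite $e\subseteq N_0$ with $b\downarrow_eN_0$ and $c\downarrow_eN_0$, and add $e$ to both $b$ and $c$. Put $d=bcd_0$, and let $p(x,d)$ be the restriction of our type to $d$. Then $c\downarrow_eN_1$, $b\downarrow_eN_2$, and $p$ is orthogonal to $b$ and to $c$. We claim that for finite $g$,
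$$\text{if } g\downarrow_bc\ \text{ or }\ g\downarrow_cb,\ \text{ then } p(x,d)\perp g.\tag{$*$}$$

Suppose $g\downarrow_bc$, and let $g'\in N_1$ realize $\mathrm{stp}(g/b)$. Then $g$ and $g'$ have the same strong type over $bc$. Every realization of $\mathrm{stp}(d/bc)$ is independent from $g'$ over $bc$, so the same holds for $g$. Thus $g\downarrow_bd$, and together with $p\perp b$ this gives $p\perp bg$. The other case is symmetric. Note that $(*)$ is a property of $\mathrm{tp}(d)$.

Choose realizations $b_\alpha$ of $\mathrm{stp}(b/e)$ and $c_\alpha$ of $\mathrm{stp}(c/e)$. Then, for $\alpha<\beta$, choose an admissible $d_{\alpha\beta}$, and then $\mu$ realizations of $p(x,d_{\alpha\beta})$. Take each new tuple independent from all earlier ones over its *base*, which is $e$, $b_\alpha c_\beta$ or $d_{\alpha\beta}$ respectively. Let $D$ be the union of these tuples and let $M$ be $a$-prime over $D$. Then (1) holds.

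For (2), let $d'$ be admissible for $(\gamma,\delta)$, where $\gamma\ge\delta$. If $\alpha<\beta$, then either $\beta\neq\delta$ and $d_{\alpha\beta}\downarrow_{b_\gamma}c_\delta$, or $\alpha\ne\gamma$ and $d_{\alpha\beta}\downarrow_{c_\delta}b_\gamma$. By $(*)$, the type $p(x,d')$ is orthogonal to every base.

Take a countable subfamily $D_0$ of the chosen tuples, closed under bases, with $d'\downarrow_{D_0}D$. Each remaining tuple is independent over its base from the union of its predecessors and $D_0d'$. Suppose $\mathbf J\subseteq M$ is an uncountable Morley set for $p(x,d')$. After discarding countably many members we have $\mathbf J\downarrow_{d'}D_0$. Adding the remaining tuples in order and using orthogonality gives $\mathbf J\downarrow_{d'}D$. So $\mathbf J$ is indiscernible over $D$. But in a superstable theory, a model that is $a$-prime over $D$ contains no uncountable indiscernible set over $D$ [7, IV §4]. ∎

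In what follows, "term" means a finite tuple of terms.

**1.6 Proposition.** *Let $T$ be non-classifiable. There are a countable $L_1\supseteq L$, two $L_1$-structures $M_0,M_1\models T$ of power $\lambda$, and relations $R_n$ $(n<\omega)$ between finite tuples, as follows. Each $M_\varepsilon$ is generated by countable sequences $a_i$ $(i\in I_\varepsilon)$, which have distinguished finite subsequences $a_i^*$ and $a_i^n$ $(n<\omega)$.*

1. *The $L_1$-type of $a_{\bar\imath}$ depends only on the order type and the splitting levels of $\bar\imath$, and not on $\varepsilon$.*

*Moreover, in every forcing extension in which $\kappa$ is uncountable:*

2. *Every $L$-isomorphism $M_0\to M_1$ preserves each $R_n$ and its negation.*
3. *For each $n$ and all terms $\tau,\tau'$ there is an $m$ such that the truth of $R_n(\tau(a_{\bar\imath}),\tau'(a_{\bar\imath}))$ in $M_\varepsilon$ depends only on the $m$-similarity class of $\bar\imath$.*
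4. *Suppose $j<i<j''$, $\Delta(i,j)=\Delta(i,j'')=n$ and $j'|(n+1)=i|(n+1)$. Then $R_n(a^*_i,a^n_j)$, $R_n(a^*_i,a^n_{j'})$ and $R_n(a^*_i,a^n_{j''})$ do not all have the same truth value.*

*If $T$ is unsuperstable, both structures can be taken to satisfy any given countable consistent $T_1\supseteq T$.*

*Proof.* *Case 1: $T$ is unsuperstable.* Skolemize $T_1$. We use [7, VII.3.5(2) and VII.3.6(3)] in the form quoted in [1]. There are $L$-formulas $\varphi_n$ and tuples $b_\eta$ $(\eta\in\mathbb Q^{\le\omega})$ in a model of $T_1$ with two properties.

- If $\eta\in\mathbb Q^\omega$, $\nu\in\mathbb Q^{n+1}$ and $\nu|n=\eta|n$, then $\varphi_{n+1}(b_\eta,b_\nu)$ holds if and only if $\nu\subset\eta$.
- The $L_1$-type of $b_{\bar\eta}$ depends only on the atomic type of $\bar\eta$ with respect to extension, lexicographic order, levels and meets.

For $\eta\in\mathbb Q^\omega$ let $a_\eta$ list $b_\eta$ and all the $b_{\eta|n}$. For an $L_1$-formula $\psi$ and $\eta_1<\dots<\eta_k$, the truth of $\psi(a_{\eta_1},\dots,a_{\eta_k})$ is a function $t_\psi$ of the $k-1$ numbers $\Delta(\eta_l,\eta_{l+1})$. Every sequence of $k-1$ natural numbers arises in this way.

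Enumerate the formulas as $\psi_m$ $(m<\omega)$. We choose $h_0<h_1<\cdots$ so that $t_{\psi_m}(h_{n_1},\dots,h_{n_{k-1}})$ depends only on the $m$-pattern of $\bar n$. Given $h_0,\dots,h_{m-1}$ and an infinite set of larger candidates, apply Ramsey's theorem once for each of the finitely many $m$-patterns. Then let $h_m$ be the least remaining candidate.

For $i_1<\dots<i_k$ in $I_\varepsilon$, give $\psi_m(a_{i_1},\dots,a_{i_k})$ the truth value $t_{\psi_m}(h_{n_1},\dots,h_{n_{k-1}})$, where $\bar n\in\omega^{k-1}$ has the $m$-pattern of $\langle\Delta(i_l,i_{l+1}):1\le l<k\rangle$.

Any finitely many of these requirements can be met in our model of $T_1$. List all the indices involved in increasing order. Choose $\bar n$ with the $m$-pattern of their consecutive splitting levels, for a sufficiently large $m$, and take branches with $\Delta(\eta_l,\eta_{l+1})=h_{n_l}$. This also handles subtuples, since their splitting levels are minima of consecutive ones.

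Let $M_\varepsilon$ be the Skolem hull of a realization of all the requirements. Let $R_n$ be $\varphi_{h_n+1}$, and let $a_i^*$ and $a_i^n$ occupy the places of $b_\eta$ and $b_{\eta|(h_n+1)}$. Then (1)–(3) hold by construction. In (4) the second statement is true and the other two are false. The $a_i^*$ are distinct, so $|M_\varepsilon|=\lambda$.

In the remaining cases we use Morley's method in the following form (see [7, VII §5]). Let $\mu=\beth_{(2^{\aleph_0})^+}$, and let $\langle a_\alpha:\alpha<\mu\rangle$ be finite tuples of equal length in a structure $M$ with a countable Skolemized language. Then there is an indiscernible sequence each of whose finite increasing subsequences has the type of an increasing subsequence of the $a_\alpha$. We let $M_\varepsilon$ be the resulting Ehrenfeucht–Mostowski model over $(I_\varepsilon,<)$, and put $a_i^*=a_i^n=a_i$. All the $R_n$ will be a single relation $R$, whose definition makes (2) clear. It remains to show that $R(a_i,a_j)$ holds just when $i<j$, and that the truth of $R$ on terms depends only on the order type of the indices.

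*Case 2: $T$ is superstable with OTOP.* By definition there are a type $p(v,x,y)$, a model $M$ and tuples $a_\alpha$ $(\alpha<\mu)$ such that $p(v,a_\alpha,a_\beta)$ is realized in $M$ just when $\alpha<\beta$. Add functions that choose these realizations, and Skolemize. Let $R(x,y)$ say that $p(v,x,y)$ is realized.

The new functions witness $R(a_i,a_j)$ for $i<j$. A term witnessing it for $i\ge j$ would give a witness in $M$ for some $\alpha\ge\beta$. Witnesses transfer between index tuples of the same order type because $I_\varepsilon$ is dense without endpoints.

*Case 3: $T$ is superstable with DOP.* Take $M$ from Lemma 1.5 and put $a_\alpha=b_\alpha c_\alpha$. Add functions sending $(a_\alpha,a_\beta)$, for $\alpha<\beta$, to a tuple as in 1.5(1), and sending $(a_\alpha,a_\beta,a_\gamma)$ to the $\gamma$-th member of its Morley set. Add also functions $H_n$ such that the $H_n(d')$ include a maximal Morley set for $p(x,d')$ in $M$ whenever there is a countable one. Then Skolemize.

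Let $R(b'c',b''c'')$ say that there is a realization $d'$ of $\mathrm{tp}(d)$, beginning with $b'c''$, such that $p(x,d')$ has an uncountable Morley set. Being a Morley set depends only on the $L$-types of finite subsets, so this definition makes sense in forcing extensions.

For $i<j$, the new functions applied to $(a_i,a_j,a_k)$ for $k>j$ witness $R(a_i,a_j)$. Suppose that $d'$ and $\mathbf J$ witness $R(a_i,a_j)$ with $i\ge j$. Finite tuples have finite weight, so some $v\in\mathbf J$ is independent from $\{H_n(d'):n<\omega\}$ over $d'$. The $L_1$-type of $a_ia_jd'v$ is realized in $M$ by a tuple beginning with $a_\alpha a_\beta$ for some $\alpha\ge\beta$. This contradicts 1.5(2) and the choice of the $H_n$.

Finally, suppose that $d'$ and $\mathbf J$ witness $R(\tau(a_{\bar\imath}),\tau'(a_{\bar\imath}))$, and that $\bar\jmath$ has the order type of $\bar\imath$. By density we may extend both tuples so that $d'$ is a term in $a_{\bar\imath}$. Since $L_1$ is countable, infinitely many distinct members of $\mathbf J$ have the form $\sigma(a_{\bar k_n})$ for one term $\sigma$. By Ramsey's theorem we may assume that $\langle\bar k_n:n<\omega\rangle$ is indiscernible over $\bar\imath$ in the linear order.

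Each coordinate of this sequence is constant or strictly monotone. Two different nonconstant coordinates either occupy disjoint convex sets, or run in the same direction and alternate. So when the sequence is stretched to length $\omega_1$, its entries together with $\bar\imath$ form a finite sum of points and copies of $\omega_1$ and $\omega_1^*$. By the remark after Notation 1.1, this order embeds in $I_\varepsilon$ with $\bar\imath$ going to $\bar\jmath$. Applying $\sigma$ produces an uncountable Morley set that witnesses $R(\tau(a_{\bar\jmath}),\tau'(a_{\bar\jmath}))$. ∎

**1.7 Theorem.** *Let $T$ be a countable non-classifiable theory, and let $F,\kappa,\lambda$ be as in Notation 1.1(1). There are models $M_0,M_1$ of $T$ of power $\lambda$ such that the following hold in every forcing extension $W$ of $V$, including $V$ itself.*

*(a) If $F$ is bounded in $W$, then $M_0\cong M_1$ in $W$.*

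*(b) If $F$ is unbounded in $W$ and $\kappa$ is regular in $W$, then $M_0\not\cong M_1$ in $W$.*

*If $T$ is unsuperstable and $T_1\supseteq T$ is countable and consistent, the two models can be taken to be reducts of models of $T_1$, and these expansions are isomorphic in case (a).*

*Proof.* Take the $L$-reducts of the structures in Proposition 1.6. Part (a) follows from Lemma 1.3 and 1.6(1).

For (b), work in $W$. For each $t\in\mathbb Q^{<\omega}$ choose $j(t)\in I_0$ extending $t$. For $s\in2^n$, the *test tuples* of $s$ are the four tuples $a^n_{j(s^\frown r)}$ with $r\in\{-1,0,1,2\}$. Say that a tuple $e$ from $M_0$ *splits* $s$ if $R_n(e,y)$ holds for some but not all of the test tuples $y$ of $s$. By 1.6(4), the tuple $e_\alpha=a^*_{(z_\alpha,0)}$ splits $z_\alpha|n$ for every $n$.

**Claim.** If $q\in2^\omega$ is eventually zero, then no tuple from $M_0$ splits every $q|n$.

Indeed, let $e=\tau(a_{\bar\imath})$ with $\bar\imath$ from $I_0$. Since $q\notin B_0$, there is an $n$ such that no entry of $\bar\imath$ extends $s=q|n$. The four tuples $\bar\imath\,j(s^\frown r)$ then have the same order type and the same splitting levels. By 1.6(3), $e$ does not split $s$.

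Now suppose $g:M_0\to M_1$ is an $L$-isomorphism. Choose a countable $Y\subseteq I_1$ such that the images of all test tuples are generated by the $a_y$ with $y\in Y$. For $\kappa$ many $\alpha$ we can write $g(e_\alpha)=\tau(a_{\bar\imath_\alpha})$ with the same term $\tau$. Take $\langle\alpha_l:l<\omega\rangle$, $q$ and $\bar\imath$ from Lemma 1.4, and put $e=g^{-1}(\tau(a_{\bar\imath}))$.

Fix $n$. For large $l$, the tuple $e_{\alpha_l}$ splits $q|n$, because $z_{\alpha_l}$ extends $q|n$. Also, by 1.4(2) and 1.6(3), for large $l$ the tuples $g(e_{\alpha_l})$ and $g(e)$ stand in the relation $R_n$ to the same images of test tuples of $q|n$. By 1.6(2), $e$ splits $q|n$. As $n$ was arbitrary, this contradicts the Claim. ∎

**1.8 Corollary.** *Every countable non-classifiable theory has, in each power $\lambda\ge\mathfrak b$, two non-isomorphic models that become isomorphic under every forcing that adds a dominating real. If $\mathfrak b=\mathfrak d$, they can be chosen so that a cofinality preserving extension makes them isomorphic if and only if it contains a dominating real.*

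*Proof.* Take $\kappa=\mathfrak b$. If $\mathfrak b=\mathfrak d$, take $F$ cofinal in $(\omega^\omega,\le^*)$. ∎

**1.9 Remarks.**

1. If $\mathfrak b=\aleph_1$, we obtain ccc-twins of power $\aleph_1$, however large the continuum is. For $\kappa=\omega_1$ the regularity assumption in (b) is redundant, since collapsing $\omega_1$ bounds $F$.
2. The results of [1] also cover languages of power up to $2^{\aleph_0}$. Our proof uses the countability of $L_1$, and we make no claim for uncountable languages.

## 2. Cohen reals, random reals and small models

Particular theories may need much less than a dominating real. Laskowski and Shelah [4] observed that any new real makes the orders $\mathbb R$ and $\mathbb R\setminus\{0\}$ isomorphic. They also gave an example separating Cohen forcing from general ccc forcing. Here we show that a whole pseudo-elementary class of dense orders has no twins for Cohen or random forcing. The method, matching closed sets and then treating the complementary pieces, is in the spirit of Knaster and Reichbach [3].

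**2.1 Notation.** Let $I$ and $J$ be the underlying orders of two ordered fields. Let $\hat I$ and $\hat J$ be their Dedekind completions, with endpoints added, computed in $V$. A *link* between a closed interval of $\hat I$ and one of $\hat J$ is an increasing bijection $h$ between closed subsets containing the endpoints, such that:

1. $c\in I$ if and only if $h(c)\in J$;
2. each endpoint of a complementary interval of the domain or range either lies in $I$ (respectively $J$) or is the limit of an $\omega$-sequence from that complementary interval.

**2.2 Lemma.** *If there are countably many links between $\hat I$ and $\hat J$ whose domains cover $I$ and whose ranges cover $J$, then $I\cong J$.*

*Proof.* We show that if $h$ and $g$ are links between $\hat I$ and $\hat J$, then $h$ extends to a link whose domain contains $\operatorname{dom}g$. The same holds for ranges by symmetry, and a back-and-forth of length $\omega$ finishes the proof.

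Note first that any point of $I$ can be added to the domain of a link, by sending it to a point of $J$ in the corresponding complementary interval.

Let $(c,c')$ be a complementary interval of $\operatorname{dom}h$. By (1) and (2) there are increasing sequences $\langle u_k\rangle$ in $I$ and $\langle v_k\rangle$ in $J$, indexed by the same interval of $\mathbb Z$, with infima $c$ and $h(c)$ and suprema $c'$ and $h(c')$. For consecutive indices $k,k+1$, add $u_k$ and $u_{k+1}$ to the domain of $g$ and restrict to $[u_k,u_{k+1}]$. Then compose with the increasing affine map of $J$, extended to $\hat J$, that takes the two image endpoints to $v_k$ and $v_{k+1}$. This is a link between $[u_k,u_{k+1}]$ and $[v_k,v_{k+1}]$. The union of $h$ with all these links, over all $k$ and all $(c,c')$, is as required. ∎

**2.3 Theorem.** *The orders $I$ and $J$ are isomorphic in each of the following cases:*

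1. *they are isomorphic after adding one Cohen real;*
2. *they are isomorphic after adding one random real;*
3. *$|I|<\mathfrak b$ and they are isomorphic after adding one Hechler real.*

*Proof.* Work in the ccc complete Boolean algebra of the forcing, below a condition forcing that $\dot f:I\to J$ is an isomorphism. For $c\in\hat I$ and $d\in\hat J$, let $[c\mapsto d]$ be the Boolean value of the statement that $\dot f$ maps $\{x\in I:x<c\}$ onto $\{y\in J:y<d\}$.

Call a nonempty set $\mathcal U$ of Boolean values *large* if it is upward closed, any two of its members have nonzero meet, and it is closed under infima of decreasing well-ordered sequences.

**Claim.** If $\mathcal U$ is large, then $h=\{(c,d):[c\mapsto d]\in\mathcal U\}$ is a link between $\hat I$ and $\hat J$.

Any two of the values involved are compatible, so $h$ is an increasing bijection satisfying 2.1(1). It matches the endpoints. If $(c_\xi,d_\xi)$ is an increasing well-ordered sequence in $h$ with supremum $(c,d)$, then
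$$[c\mapsto d]\ \ge\ \bigwedge_\zeta\bigvee_{\xi\ge\zeta}[c_\xi\mapsto d_\xi]\ \in\ \mathcal U .$$
Infima are handled symmetrically. So the domain and range are closed.

Suppose $h(c)=d$ and one of $c,d$ has uncountable cofinality $\nu$ from the left. Then so does the other, since cofinalities are preserved. Take continuous increasing $\nu$-sequences $c_\xi\to c$ and $d_\xi\to d$. The value $[c\mapsto d]$ forces that $\dot f$ matches $c_\xi$ with $d_\xi$ on a club of $\xi$. By the ccc there is a ground model club of $\xi$ with $[c_\xi\mapsto d_\xi]\ge[c\mapsto d]$, and so with $h(c_\xi)=d_\xi$. Thus $c$ and $d$ are not right endpoints of complementary intervals. The other side is symmetric. This gives 2.1(2) and proves the Claim.

By Lemma 2.2, it now suffices to find countably many large sets such that each $x\in I$ and each $y\in J$ occurs in a value $[x\mapsto y]$ belonging to one of them.

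For Cohen forcing, use the sets $\{a:a\ge p\}$ for the countably many conditions $p$.

For random forcing, with measure $\mu$, use the sets $\{a:\mu(a\wedge b)\ge\frac23\mu(b)\}$, where $b\neq0$ ranges over a countable metrically dense subset of the measure algebra. These sets are large, and every nonzero value belongs to one of them.

For Hechler forcing, choose for each point of $I$ or $J$ a condition $(s,g)$, with stem $s$ and side condition $g\in\omega^\omega$, that decides its image or preimage. There are fewer than $\mathfrak b$ of these, so some $g^*$ eventually dominates all the side conditions. The stronger conditions $(s,\max(g,g^*))$ form a countable set, and we proceed as for Cohen forcing. ∎

**2.4 Remark.** Let $T$ be the theory of dense linear orders without endpoints and $T_1$ the theory of ordered fields. Theorem 2.3 shows that in the pseudo-elementary form of Corollary 1.8 the cardinal $\mathfrak b$ cannot be lowered, and that "dominating" cannot be weakened to "unbounded". It also refutes the pseudo-elementary form of Farah's conjecture. It does not settle the conjecture itself, which concerns elementary classes.

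## 3. A classifiable example

A theory is *small* if it has countably many complete types over the empty set. We construct a small superstable theory that is not $\omega$-stable and in which an isomorphism is determined on all strong types once it is known on infinitely many. The idea is to iterate affine actions resembling those of Frobenius groups; compare the Frobenius–Wielandt complements of [6].

**3.1 Proposition.** *There is a continuous action of a metrizable profinite group $G$ on a product $X=\prod_nV_n$ of finite sets, each with at least two elements, that induces an action on every $X_n=\prod_{k<n}V_k$ and satisfies:*

1. *$G$ is transitive on $X$ and has countably many orbits on each $X^k$;*
2. *every $g\ne1$ has only finitely many fixed points in $X$, and this remains true when $G$ and $X$ are reinterpreted in a forcing extension.*

*Proof.* Let $\mathbb Z_p$ denote the $p$-adic integers. For $n\geq1$ define a character of $\mathbb Z_p^d$ by
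$$\theta_n(a)=\exp\Big(2\pi\sqrt{-1}\,\sum_{l=1}^d a_l\,p^{-ln}\Big),$$
reading the sum in $\mathbb Q_p/\mathbb Z_p$. If $a\ne0$, then $\theta_n(a)\neq1$ for all large $n$. Indeed, for large $n$ the last nonzero summand has negative valuation, smaller than that of every other summand.

We define profinite groups $G_n$ acting on $X_n$, starting from the trivial group acting on a point. We will have $G_{k+1}=A_k\rtimes G_k$, where $A_k\cong\mathbb Z_{p_k}^{d_k}$, the primes $p_k$ are distinct, and $G_k$ acts on $A_k$ through a finite quotient $H_k$.

At stage $n$ put $N_n=\prod_{k<n}|H_k|$. The dual of $A_k$ is a divisible $p_k$-group, so for each $k<n$ there is a continuous character $\chi_{k,n}$ of $A_k$ with $\chi_{k,n}^{N_n}=\theta_n$. Define a representation of $G_{k+1}$, and hence of $G_n$, on the complex space with basis $\{e_h:h\in H_k\}$ by
$$\sigma_{k,n}(a,g)\,e_h=\chi_{k,n}\big((gh)^{-1}a\big)\,e_{gh}.$$
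The tensor product $\bigotimes_{k<n}\sigma_{k,n}$ has finite image, and its matrix entries lie in $\mathbb Z[\zeta]$ for some root of unity $\zeta$. (For $n=0$ it is the trivial representation of degree one.) Restricting scalars to $\mathbb Z$ gives $\rho_n:G_n\to GL_{r_n}(\mathbb Z)$, with finite image and $r_n\geq1$.

Choose a new prime $p_n$ that divides none of the finitely many nonzero integers of the form $\det(\rho_n(g)-1)$. Put
$$V_n=\mathbb F_{p_n}^{\,r_n},\qquad A_n=(\mathbb Z_{p_n}^{\,r_n})^{X_n},\qquad (ga)(gx)=\rho_n(g)\,a(x).$$
Let $G_{n+1}=A_n\rtimes G_n$ act on $X_n\times V_n$ by
$$(a,g)(x,v)=\big(gx,\ \rho_n(g)v+a(gx)\bmod p_n\big).$$
Finally let $G=\varprojlim G_n$.

For (1), suppose that $x_1,\dots,x_k\in X$ have distinct restrictions to $n$, and that $y_l|n=x_l|n$ for each $l$. Start with $g_n=1\in G_n$. Given $g_m\in G_m$ taking each $x_l|m$ to $y_l|m$, choose the values of $a\in A_m$ at the distinct points $y_l|m$ so that $g_{m+1}=(a,g_m)$ does the same at level $m+1$. The limit takes $\bar x$ to $\bar y$. So the orbit of a tuple is determined by its equalities and a finite restriction. The case $k=1$, $n=0$ gives transitivity.

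For (2), let $k$ be least such that the image of $g$ in $G_{k+1}$ is nontrivial. This image is $(a,1)$ with $a\neq0$. Suppose that $g$ fixes two points that first differ at a coordinate $n>k$. Their difference in $V_n$ is a nonzero vector fixed by $\rho_n(g)$ modulo $p_n$. By the choice of $p_n$ we get $\det(\rho_n(g)-1)=0$. So $g$ has a nonzero fixed vector in the tensor product, and there are eigenvalues $\omega_j$ of $\sigma_{j,n}(g)$ with $\prod_{j<n}\omega_j=1$.

Each $\sigma_{j,n}(g)^{N_n}$ is diagonal, with entries of $p_j$-power order. The primes are distinct, so $\omega_j^{N_n}=1$ for every $j$. But $\omega_k=\chi_{k,n}(h^{-1}a)$ for some $h\in H_k$, whence $\theta_n(h^{-1}a)=1$. This can happen for only finitely many $n$. Thus all fixed points of $g$ are separated by a single finite level, and there are finitely many of them. The same proof applies in any forcing extension. ∎

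**3.2 Notation.** Let $L^\circ$ have a $k$-ary relation symbol $R_O$ for every $n$ and every $G$-orbit $O\subseteq X_n^k$. A map $\pi:M\to X$ with dense image makes $M$ an $L^\circ$-structure, in which $R_O(\bar a)$ holds when $\pi(\bar a)|n\in O$. Let $T^\circ$ be the theory of $X$ itself, with $\pi$ the identity.

**3.3 Lemma.** *Every model of $T^\circ$ arises from such a map $\pi$. A bijection $f$ between models $(M,\pi)$ and $(M',\pi')$ is an isomorphism if and only if $\pi'f=g\pi$ for some $g\in G$. The theory $T^\circ$ is small and superstable, has a type of infinite multiplicity, and is not $\omega$-stable.*

*Proof.* Let $E_n$ be the relation given by the diagonal of $X_n^2$. In the language of the levels up to $n$, a model of $T^\circ$ is a copy of the finite structure $X_n$ with each point replaced by an infinite $E_n$-class. König's lemma gives a coherent choice of isomorphisms $M/E_n\to X_n$, and hence a map $\pi$. The description of isomorphisms follows from the compactness of $G$.

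All orbits on powers of $X_n$ are named, so these reducts eliminate quantifiers, and therefore so does $T^\circ$. Smallness now follows from 3.1(1). The nonalgebraic 1-types over any model correspond to the points of $X$. So $T^\circ$ is superstable but not $\omega$-stable, and its unique 1-type over $\emptyset$ has infinite multiplicity. ∎

**3.4 Theorem.**

1. *$T^\circ$ has no $\mathcal P$-twins for any $\sigma$-centered $\mathcal P$.*
2. *If $\mathrm{MA}_{\aleph_1}$ holds, then $T^\circ$ has no ccc-twins, of any power.*

*Proof.* Suppose a ccc forcing $\mathcal P$ makes $(M,\pi)$ and $(M',\pi')$ isomorphic. Put $A=\pi(M)$ and $A'=\pi'(M')$. Call $g\in G$ a *matching* if $gA=A'$ and $|\pi^{-1}(x)|=|\pi'^{-1}(gx)|$ for all $x\in A$. By Lemma 3.3 there is a name $\dot g$ for a matching, so $|A|=|A'|$. Since cardinals are preserved, it suffices to find a matching in $V$.

If $C\subseteq\mathcal P$ is centered, consider the pairs $(x,y)\in A\times A'$ for which some member of $C$ forces $\dot gx=y$. Any finitely many of these pairs, restricted to any finite level, are realized by an element of $G$. By compactness, they all lie on the graph of a single $g_C\in G$ in $V$.

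Suppose first that $A$ is countable, or that $|A|=\aleph_1$ and $\mathrm{MA}_{\aleph_1}$ holds. Then some filter $C$ decides $\dot gx$ for every $x\in A$ and $\dot g^{-1}y$ for every $y\in A'$, and $g_C$ is a matching.

To finish (1), let $A$ be uncountable and let $\mathcal P=\bigcup_nC_n$ with each $C_n$ centered. In the extension, the value of $\dot g$ agrees at each point of $A$ with some $g_{C_n}$. It therefore agrees with one of them at infinitely many points. By 3.1(2) the two are equal, so the matching lies in $V$.

To finish (2), let $|A|\ge\aleph_2$. By $\mathrm{MA}_{\aleph_1}$, the finite support product of $\omega_1$ copies of $\mathcal P$ is ccc. Force with it, obtaining matchings $g_\xi$ $(\xi<\omega_1)$. For each $x\in A$, the name $\dot gx$ has only countably many possible values, so $g_\xi x=g_\zeta x$ for some $\xi<\zeta$. Since $|A|\ge\aleph_2$ still holds, one pair $\xi<\zeta$ serves for infinitely many $x$. By 3.1(2), $g_\xi=g_\zeta$. An element of $G$ is coded by a real, and a real that belongs to two mutually generic extensions belongs to $V$. So there is a matching in $V$. ∎

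**3.5 Corollary.** *The theory $T^\circ$ is classifiable, and the statement that it has ccc-twins is independent of ZFC. In particular, the preliminary forcing in the main theorem of [4] cannot be removed.*

*Proof.* Hechler forcing is $\sigma$-centered, so $T^\circ$ is classifiable by Corollary 1.8 and Theorem 3.4(1). By [4, Theorem 4.1], every small superstable theory with a type of infinite multiplicity has ccc-twins in some ccc extension of the universe. This applies to $T^\circ$ by Lemma 3.3. Under $\mathrm{MA}_{\aleph_1}$ it has none, by Theorem 3.4(2). ∎
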